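\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Five dimensional charged rotating black hole with equal spins cannot be over-spun or over-charged by symmetric accretion of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gedanken experiments indicate that the charged rotating black hole of five dimensional minimal supergravity cannot be over-spun or over-charged. The existing arguments are expansions in the size of the perturbation, and they assume that the end state lies in a known stationary family. We remove both restrictions for the black hole with two equal spins, under accretion that preserves its $U(2)$ symmetry. We work with the full field equations, including the Chern--Simons term, and with a class of matter that contains massive scalar fields of arbitrary charge and angular momentum. For initial data of any size we prove that the exterior stays smooth, that null infinity and the event horizon are complete, and that the late-time spin and charge of the horizon never exceed the extremal bound for its area. This holds even if the spacetime does not settle down. If the accretion of charge and spin comes to an end, the final Bondi mass is at least the mass of the stationary black hole with the same area and charges. This gives an exact form of the perfect square found earlier at second order. Both inequalities are sharp.
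\end{abstract}

\maketitle

\section{Introduction}

The weak cosmic censorship conjecture (WCCC) asserts that singularities produced by gravitational dynamics are hidden from distant observers \cite{Penrose}. Stationary black holes have a horizon only when their spin and charge are not too large. A natural test of the conjecture is therefore to try to push a black hole past this limit. Wald showed that test particles cannot do so when the black hole is extremal \cite{Wald}. Near-extremal black holes appeared to be vulnerable \cite{Hubeny,JS}, until Sorce and Wald showed that second order terms complete the apparent violation to a perfect square \cite{SW}.

In five dimensions this analysis was applied to the Myers--Perry black hole by An {\it et al.} \cite{An}. Shaymatov, Dadhich, Ahmedov and Jamil \cite{SDAJ} applied it to the charged rotating black hole of minimal supergravity \cite{CY,CCLP} with $\Lambda=0$, and concluded that over-extremalization is impossible at second order. Wu, Khodabakhshi and L\"u \cite{WKL} and Lu, Wu and L\"u \cite{LWL} have since treated general families of black holes, in the latter case to all orders, given the second law and the positivity of $\partial S/\partial T$ at extremality. Furugori, Yoshida and Yoshimura \cite{FYY} exclude candidate final states by showing, perturbatively, that accretion creates a trapped surface. All these arguments concern small perturbations, and all describe the end state by a prescribed stationary metric. They do not show that the evolution outside the black hole remains regular.

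Results without a smallness assumption are of two kinds. Dafermos \cite{Dafermos} and Kommemi \cite{Kommemi} in spherical symmetry, and Dafermos and Holzegel \cite{DH} for five dimensional Bianchi IX vacuum spacetimes, proved that a trapped surface guarantees a complete null infinity. Their black holes do not rotate, and these theorems contain no extremality bound. Alaee, Khuri and Kunduri proved extremality bounds in minimal supergravity, for the area of a stable marginally trapped surface \cite{AKKarea} and for the mass of maximal initial data \cite{AKKmass}. These bounds do not follow a black hole while it absorbs charge and spin. In particular, sections of a growing event horizon are not marginally trapped.

In this paper we treat the gedanken experiment of Ref.~\cite{SDAJ} as an initial value problem with data of arbitrary size. The price is a symmetry assumption: the two spins are equal, and the accretion preserves the resulting $U(2)$ symmetry. Within this class we prove that the horizon survives, that it cannot end up over-extremal, and that an exact Sorce--Wald inequality holds. The existence of the exterior follows the method of Refs.~\cite{Dafermos,DH}. The new steps are the completeness of the event horizon, an extremality bound for spheres that are only nearly marginal, and a sharp mass bound on ingoing light cones.

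Section~\ref{sec:bh} describes the stationary black hole. Section~\ref{sec:eq} gives the dynamical equations and the assumptions on matter and data. The theorem is stated and proved in Sec.~\ref{sec:main}, and Sec.~\ref{sec:con} contains the conclusions. We set Newton's constant and the speed of light to one and absorb a factor $8\pi$ into $T_{\mu\nu}$.

\section{The black hole metric and its properties}\label{sec:bh}

Minimal supergravity coupled to matter with stress tensor $T_{\mu\nu}$ and current $j$ has the field equations
\begin{equation}\label{field}
G_{\mu\nu}=\tfrac32\Big(F_{\mu\sigma}F_\nu{}^{\sigma}-\tfrac14 g_{\mu\nu}F^2\Big)+T_{\mu\nu},\qquad d*F-F\wedge F=*j .
\end{equation}
Write the unit three-sphere as $d\Sigma^2+\eta_0^2$, with $d\Sigma^2=\frac14(d\theta^2+\sin^2\theta\,d\varphi^2)$ and $\eta_0=\frac12(d\chi+\cos\theta\,d\varphi)$. The black hole with equal spins is \cite{CY,CLP}
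\begin{align}
ds^2&=-\frac{x\Delta}{P}dt^2+\frac{x\,dx^2}{4\Delta}+x\,d\Sigma^2+\frac{P}{x^2}\Big(\eta_0-\frac{\ell[(\mu+q)x-q^2]}{P}dt\Big)^2,\qquad \mathbf A=\frac qx(dt-\ell\eta_0),\label{CLP}\\
\Delta&=x^2-\mu x+q^2+(\mu+2q)\ell^2,\qquad P=x^3+(\mu+2q)\ell^2x-\ell^2q^2 ,\nonumber
\end{align}
with $F=d\mathbf A$. Its mass, charge and angular momenta are
\begin{equation}\label{units}
M=\frac{3\pi}{8}\mu,\qquad Q=\frac{\sqrt3\pi}{4}q,\qquad J_\phi=J_\psi=\frac\pi8J,\qquad J=2\ell(\mu+q).
\end{equation}
Define
\begin{equation}\label{alpha}
\alpha_+^2=(\mu-2q)(\mu+q)^2-J^2,\qquad \alpha_-^2=(\mu+2q)(\mu-q)^2,\qquad D=\alpha_-^2-\alpha_+^2=J^2+4q^3 .
\end{equation}
The extremality function $\alpha^2$ of Ref.~\cite{SDAJ} equals $\frac{27}{16}\pi^3\alpha_+^2$. The black holes have $\mu\ge2|q|$ and $\alpha_+^2\ge0$, and we take $\alpha_\pm\ge0$. The horizon is at $x_+=\mu/2+c$, where $c^2=\mu^2/4-q^2-(\mu+2q)\ell^2$. Its area is $2\pi^2r^3$ with $r^6=P(x_+)$, which gives
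\begin{equation}\label{area}
2r^3=\alpha_++\alpha_-,\qquad \alpha_\pm=r^3\mp\frac{D}{4r^3}.
\end{equation}

At fixed $(J,q)$ we have $\partial_\mu\alpha_\pm^2=3(\mu^2-q^2)>0$, so $r$ increases with $\mu$. At the smallest allowed mass one of $\alpha_\pm$ vanishes, and $r$ takes the extremal value $r_e$ given by
\begin{equation}\label{re}
4r_e^6=|D| .
\end{equation}
For each $r>r_e$ there is exactly one black hole, and it has $0<c\le\mu/2$. We denote its mass parameter by $\mu(r,J,q)$. This function extends continuously to $r=r_e$.

\section{Field equations and exact inequalities}\label{sec:eq}

\subsection{Reduced equations}

A time dependent configuration with the same $U(2)$ symmetry has the form
\begin{equation}\label{ansatz}
ds^2=-\Omega^2du\,dv+a^2d\Sigma^2+b^2\eta^2,\qquad \eta=\eta_0+B,\qquad dB=-k\,\epsilon,\qquad F=dh\wedge\eta+h\,d\eta_0+E\,\epsilon .
\end{equation}
Here $\Omega,a,b,h,k,E$ are functions of $(u,v)$, $B$ is a one-form on the $(u,v)$ plane, and $\epsilon$ is the volume form of that plane. The spheres have area $A=2\pi^2r^3$, where $r^3=a^2b$. The charge and spin inside a sphere, including the Chern--Simons contribution, are
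\begin{equation}
q=\tfrac12r^3E-h^2,\qquad J=\tfrac12r^3b^2k-3qh-h^3 .
\end{equation}
They reduce to the constants of Sec.~\ref{sec:bh} on the solution (\ref{CLP}). With a suitable orientation of $\epsilon$, the Maxwell equation and the $(u,3)$ Einstein equation give
\begin{equation}\label{flux}
|q_u|=\tfrac12r^3|j_u|,\qquad |J_u+3hq_u|=r^3b\,|T_{u3}|,
\end{equation}
and likewise for $v$. Subscripts $u,v$ on $q,J$ and the other scalar fields denote derivatives. Tensor components refer to the horizontal lifts of $\partial_u,\partial_v$ and to the unit vector $e_3$ along the fibre.

We reduce along the Hopf fibre, as in the 4D--5D correspondence \cite{GSY}. Then $g=\hat g/(4b)+b^2\eta^2$, where
\begin{equation}
\hat g=-e^Ldu\,dv+R^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad e^L=4b\,\Omega^2,\qquad R=r^{3/2}=e^\rho .
\end{equation}
We regard $z=h+ib$ as a point of the hyperbolic plane $\mathbb H^2$, with $\|dz\|^2=\frac34|dz|^2/b^2$. The Einstein tensor $\hat T$ of $\hat g$ is the sum of three stress tensors: that of the sigma model $z$, that of radial electric and magnetic fields, and the horizontal part of $T$. Its components are $\hat T_{uu}=2N_u$, $\hat T_{vv}=2N_v$ and $\hat T_{uv}=e^L(U+\tau)/(2R^2)$, where
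\begin{gather}
N_u=\|z_u\|^2+\tfrac12T_{uu},\qquad N_v=\|z_v\|^2+\tfrac12T_{vv},\qquad \tau=\frac{a^2T_{uv}}{2\Omega^2},\\
U=\frac{V}{4r^3},\qquad V=b^3+3bh^2+\frac{3(q+h^2)^2}{b}+\frac{(J+3qh+h^3)^2}{b^3}.\label{U}
\end{gather}
The four terms of $4U/a^2$ are the energy densities of the Hopf curvature, the magnetic field, the electric field and the rotation. Up to normalization, $V$ is the black hole potential of Ref.~\cite{FGK}. The Einstein equations for $\hat g$ read
\begin{gather}
(RR_u)_v=-\tfrac14e^L(1-U-\tau),\label{Ruv}\\
(e^{-L}R_u)_u=-e^{-L}RN_u,\qquad (e^{-L}R_v)_v=-e^{-L}RN_v,\label{Ray}\\
L_{uv}=\frac{e^L+4R_uR_v}{2R^2}-\hat T_{uv}-\tfrac12e^L\,\hat T^\theta{}_\theta .\label{Luv}
\end{gather}

If $T$ obeys the dominant energy condition, so does $\hat T$. Then $|\hat T^\theta{}_\theta|\le\hat T(n,n)$ for every unit radial timelike vector $n$. Minimizing over $n$ gives $\frac12e^L|\hat T^\theta{}_\theta|\le\hat T_{uv}+2\sqrt{N_uN_v}$, and hence
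\begin{equation}\label{Lbound}
|L_{uv}|\le\frac{e^L(1+2U+2\tau)+4|R_uR_v|}{2R^2}+2\sqrt{N_uN_v}.
\end{equation}

The function $w=-4e^{-L}R_uR_v$ vanishes on marginally trapped spheres. Let a prime denote $d/d\rho$ along a radial null ray, and put $N=N_u/\rho_u^2$ on ingoing rays and $N=N_v/\rho_v^2$ on outgoing rays. Equations (\ref{Ruv}) and (\ref{Ray}) give, along both,
\begin{equation}\label{w}
w'=1-w-U-\tau-wN .
\end{equation}
At zeros of $\rho_v$, this equation and the next are understood after multiplication by $\rho_v$.

Put $y=b/r$. The five dimensional Hawking mass is $m=r^2(1-|\nabla r|^2)$, where $|\nabla r|^2=\frac{16}{9}yw$. Equation (\ref{w}) becomes
\begin{equation}\label{m}
m'=\tfrac43r^2\Pi+(r^2-m)\tilde N,\qquad \Pi=1-\tfrac43y(1-U-\tau),\qquad \tilde N=N-\frac{b'}{b}+\frac13 .
\end{equation}
Here $\tilde N$ is $N$ with $\frac34(b'/b)^2$ replaced by $\frac34(y'/y)^2$, so $\tilde N\ge0$. Keeping the first two terms of $V$ gives
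\begin{equation}\label{Pi}
\Pi\ge\tfrac13(y-1)^2(y^2+2y+3)+\frac{y^2h^2}{r^2}\ge(y-1)^2+\frac{y^2h^2}{r^2}.
\end{equation}
Where $r_u<0$, Eqs.~(\ref{Ray}) and (\ref{Ruv}) also give
\begin{equation}\label{ru}
\Big[\ln\frac{-r_u}{\Omega^2}\Big]'=-\tilde N\quad\text{(ingoing rays)},\qquad
[\ln(-r_u)]'=\frac43\,\frac{m-r^2\Pi}{r^2-m}\quad\text{(outgoing rays with $r_v>0$)}.
\end{equation}

\subsection{Accreting matter and initial data}

Data are given on an outgoing cone $C_{\rm out}=\{u_0\}\times[v_0,\infty)$ and an ingoing cone $C_{\rm in}=[u_0,u_1]\times\{v_0\}$. They are smooth and satisfy the constraints. We assume:
\begin{itemize}
\item[(D)] On $C_{\rm out}$ we have $r_u<0$, $r_v>0$ and $r\to\infty$, and $m$ is bounded. At $(u_1,v_0)$ we have $r_v\le0$.
\end{itemize}
In a gedanken experiment, $C_{\rm in}$ is taken from the solution (\ref{CLP}), extremal or not, and ends on its horizon. The cone $C_{\rm out}$ carries the infalling matter and radiation. There is no smallness condition, and the total charges on $C_{\rm out}$ need not obey any extremality bound.

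We consider the maximal development of these data in $[u_0,u_1]\times[v_0,\infty)$. By (\ref{Ray}), $r_u<0$ throughout it. Let $\mathcal R$ be the set of its points $(u,v)$ such that $r_v\ge0$ on all of $[u_0,u]\times[v_0,v]$. The matter is required to have three properties.
\begin{itemize}
\item[(M1)] $T_{\mu\nu}$ obeys the dominant energy condition.
\item[(M2)] There is a constant $\gamma$, of any size, such that $j_u^2\le4\gamma^2T_{uu}T_{uv}/\Omega^2$.
\item[(M3)] If $[u_0,u_*)\times[v_0,v_*)\subset\mathcal R$ with $v_*<\infty$, then $(u_*,v_*)$ belongs to the development.
\end{itemize}
Condition (M2) says that the charge-to-mass ratio is bounded. It is a version of the local mass-charge inequality \cite{GH} with an arbitrary constant, so highly over-charged matter is allowed. Condition (M3) is the extension principle of Ref.~\cite{Dafermos}. It excludes matter that develops singularities of its own, such as shell crossings. In Sec.~\ref{sec:scalar} we prove all three properties for charged scalar fields that carry angular momentum.

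\subsection{Inequalities for the potential}

\begin{lemma}\label{lem:U}
(a) $(r_e/r)^3\le U$, where $r_e$ is computed from the local values of $J$ and $q$.

(b) At fixed $(J,q)$, $U$ is a geodesically convex function of $X=(\rho,z)\in\mathbb R\times\mathbb H^2$.

(c) Under (M1) and (M2), along ingoing rays,
\begin{equation}\label{dU}
\big|(\sqrt U)'\big|\le\sqrt U+K\sqrt{N(U+\tau)},\qquad K=\sqrt{4+3\gamma^2}.
\end{equation}
\end{lemma}

{\it Proof.} In the cubic $\lambda_1^3+3q\lambda_1\lambda_2^2+J\lambda_2^3$, make the unimodular substitution $(\lambda_1,\lambda_2)\to b^{-1/2}(b\lambda_1+h\lambda_2,\lambda_2)$. Its matrix maps $i$ to $z$ in $\mathbb H^2$. The result is $c_0\lambda_1^3+3c_1\lambda_1^2\lambda_2+3c_2\lambda_1\lambda_2^2+c_3\lambda_2^3$, with
\begin{equation}
(c_0,c_1,c_2,c_3)=\big(b^{3/2},\ hb^{1/2},\ (q+h^2)b^{-1/2},\ (J+3qh+h^3)b^{-3/2}\big).
\end{equation}
Thus $V=c_0^2+3c_1^2+3c_2^2+c_3^2$, which is the rotation invariant squared norm on cubics. Also $D=(c_0c_3-c_1c_2)^2-4(c_0c_2-c_1^2)(c_1c_3-c_2^2)$, since the discriminant is $SL(2,\mathbb R)$ invariant.

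A real cubic vanishes in some direction, so a rotation sets $c_0=0$. The inequality of arithmetic and geometric means then gives
\[
|D|\le4|c_1^3c_3|+3c_1^2c_2^2\le\tfrac14(3c_1^2+c_3^2)^2+3c_1^2c_2^2\le\tfrac14V^2 .
\]
This is (a).

A geodesic through $z$ is generated by a rotation followed by ${\rm diag}(e^{\vartheta/2},e^{-\vartheta/2})$, where $d\vartheta=|dz|/b$. Along it, $V$ is a combination of $e^{\pm\vartheta}$ and $e^{\pm3\vartheta}$ with non-negative coefficients. Hence $U=e^{-2\rho}V/4$ is a sum of exponentials along any geodesic of $\mathbb R\times\mathbb H^2$, which proves (b). The same representation shows that $|d\sqrt V|\le\sqrt{3V}\,\|dz\|$ at fixed charges.

For (c), the variation of $\rho$ contributes $\sqrt U$, and that of $z$ contributes at most $\sqrt{3U}\,\|z'\|$. By (\ref{flux}) and the triangle inequality, the variation of the charges contributes to $|\partial_u\sqrt U|$ at most
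\[
\frac{1}{2r^{3/2}}\Big[\frac{3q_u^2}{b}+\frac{(J_u+3hq_u)^2}{b^3}\Big]^{1/2}=\frac a2\Big[\tfrac34j_u^2+T_{u3}^2\Big]^{1/2}\le K\sqrt{\tau T_{uu}/2}.
\]
The last step uses (M2) and $T_{u3}^2\le4T_{uu}T_{uv}/\Omega^2$, which holds because $T(\partial_u,\cdot)$ is causal. The Cauchy--Schwarz inequality and $K^2>3$ now give (\ref{dU}). \hfill$\Box$

\section{Over-extremalizing the black hole via gedanken experiments}\label{sec:main}

\begin{theorem}\label{thm}
Assume (D) and (M1)--(M3). There is $u_H\in(u_0,u_1]$ with the following properties.

(i) The solution is smooth on the exterior $[u_0,u_H]\times[v_0,\infty)$. The outgoing rays that reach $r=\infty$ are those with $u<u_H$, and future null infinity is complete. The event horizon $\mathcal H=\{u=u_H\}$ is future complete. Along it, $r$ is non-decreasing and tends to a finite limit $r_f\ge r(u_1,v_0)$.

(ii) Along $\mathcal H$ we have $\limsup_{v\to\infty}|J^2+4q^3|\le4r_f^6$. In physical units, the final area satisfies
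\begin{equation}\label{main2}
A_f\ \ge\ \limsup_{v\to\infty}\ 8\pi\Big|J_\phi J_\psi+\frac{4Q^3}{3\sqrt3\,\pi}\Big|^{1/2}.
\end{equation}

(iii) Suppose in addition that $(J,q)$ tends to a constant $(J_f,q_f)$ as $v\to\infty$, uniformly on the part of the exterior with $r\le\bar r$, for every $\bar r$. Then the final Bondi mass $M_f=\frac{3\pi}{8}m_f$, where $m_f=\lim_{u\to u_H}\lim_{v\to\infty}m$, satisfies
\begin{equation}\label{main3}
m_f\ \ge\ \mu(r_f,J_f,q_f).
\end{equation}
In particular, $(M_f,J_f,q_f)$ are the parameters of a black hole (\ref{CLP}) and not of a naked singularity.
\end{theorem}

The hypothesis in (iii) holds if all charged or spinning matter has left the exterior by some finite advanced time. It also allows tails, and matter that escapes to infinity. It places no condition on gravitational or electromagnetic waves. Equality holds in (\ref{main3}) for every solution (\ref{CLP}), and in (\ref{main2}) for the extremal ones.

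\subsection{Survival of the horizon}

On $\mathcal R$ we have $r^2\ge m$. By (\ref{m}), $m$ is then non-increasing in $u$ and non-decreasing in $v$. Hence $|m|\le\bar m$ on $\mathcal R$, for a constant $\bar m>0$ fixed by the data.

Let $\mathcal U$ be the set of $u$ for which the whole outgoing ray lies in $\mathcal R$ and has $r\to\infty$. It is an interval containing $u_0$. It does not contain $u_1$, because $r_v\le0$ on that ray by (\ref{Ray}).

To see that $\mathcal U$ is relatively open, take $\bar u\in\mathcal U$ and $\bar v$ with $r^2(\bar u,\bar v)>2\bar m$. By (\ref{Ray}), $r_v>0$ on all rays with $u\le\bar u$. So for small $\varepsilon$ we have $r_v>0$ on $[u_0,\bar u+\varepsilon]\times[v_0,\bar v]$, and $r^2>2\bar m$ on the edge $v=\bar v$. As long as the strip $[u_0,\bar u+\varepsilon]\times[\bar v,v]$ lies in $\mathcal R$, it has $r^2>2\bar m$ and hence $|\nabla r|^2>1/2$. Thus $r_v$ cannot reach zero, and by (M3) the strip extends to all $v$. The second equation in (\ref{ru}) gives
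\begin{equation}\label{rub}
\ln\frac{r_u(u,v)}{r_u(u,\bar v)}\le\int_{r(u,\bar v)}^\infty\frac{4\bar m}{r^3}\,dr\le1 .
\end{equation}
Therefore $r(\bar u,v)-r(\bar u+\varepsilon,v)$ stays bounded, and $\bar u+\varepsilon\in\mathcal U$.

It follows that $\mathcal U=[u_0,u_H)$. By (M3), the ray $u=u_H$ lies in $\mathcal R$. Since it is not in $\mathcal U$, $r$ has a finite limit $r_f\ge r(u_H,v_0)\ge r(u_1,v_0)$ along it. Later rays have $r\le r_f$.

Completeness of null infinity is meant in Christodoulou's sense \cite{Chr}: the affine lengths of the normalized ingoing null geodesics issuing from $C_{\rm out}$ tend to infinity. Take the initial tangent to be $\partial_u$, which has a constant inner product with the affine generator $\Omega^{-2}\partial_v$ of $C_{\rm out}$. Fix $r_2>\max(r_f,\sqrt{2\bar m})$. On the part $r\ge r_2$ of the geodesic, (\ref{m}) gives $\int\tilde N\,d\rho\le2$. By (\ref{ru}), $r$ then decreases at an affine rate of at most $e^2|r_u(u_0,v)|$, which is bounded by (\ref{rub}). The affine length therefore exceeds a fixed multiple of $r(u_0,v)-r_2$, and this diverges.

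\begin{lemma}\label{lem:H}
On $\mathcal H$ we have $\int e^Ldv=\infty$, and $w\to0$ as $v\to\infty$.
\end{lemma}

{\it Proof.} Suppose that the integral is finite. Reparametrize $u$ and $v$ so that $L=0$ on $\mathcal H$ and on $C_{\rm in}$. The range of $v$ is now a finite interval $[0,v_*)$. Consider a rectangle $[u_H-\varepsilon,u_H]\times[0,v_1]$, with $v_1<v_*$, on which $|L|\le1$. Below, $C$ denotes constants independent of $v_1$ and of small $\varepsilon$.

Integrating the second equation in (\ref{Ray}) from $C_{\rm in}$, and using $R_v\ge0$, gives
\[
R_v\le C,\qquad C^{-1}\le R\le C,\qquad \int N_v\,dv\le C .
\]
On $\mathcal H$, Eq.~(\ref{Ruv}) gives $(-RR_u)_v\le1/4$, so $|R_u|\le C$ there. Integrating the first equation in (\ref{Ray}) backwards from $\mathcal H$, and using $R_u<0$, gives on the whole rectangle
\[
|R_u|\le C,\qquad \int N_u\,du\le C .
\]
Integrating (\ref{Ruv}) over the rectangle gives $\iint e^L(U+\tau)\,du\,dv\le C\varepsilon$. With these bounds, (\ref{Lbound}) yields
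\[
\sup|L|\le\iint|L_{uv}|\,du\,dv\le C\varepsilon+2\Big(\iint N_u\Big)^{1/2}\Big(\iint N_v\Big)^{1/2}\le C\sqrt\varepsilon .
\]
For small $\varepsilon$ this is less than $1/2$. By continuity, $|L|\le1$ then holds up to $v_*$, and $R$ is bounded on the ray $u=u_H-\varepsilon$. This contradicts the definition of $u_H$.

By (\ref{w}), $w-\rho$ is non-increasing along $\mathcal H$. Since $w\ge0$ and $\rho$ converges, $w$ has a limit. Suppose that the limit is positive. Then
\[
\kappa=\frac{e^L}{-4RR_u}=\frac{\rho_v}{w}
\]
is integrable in $v$. Equation (\ref{Ruv}) reads $\partial_v\ln(-RR_u)=\kappa(1-U-\tau)\le\kappa$, so $-RR_u$ is bounded. Hence $e^L=-4\kappa RR_u$ is integrable, which was just excluded. \hfill$\Box$

Lemma~\ref{lem:H} gives completeness of $\mathcal H$ for the metric $\hat g$. Completeness for $g$ is obtained at the end of the next subsection.

\subsection{Bound on the spin and charge of the horizon}

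A sphere on $\mathcal H$ could have $U>1$ if the charges or the scalars changed rapidly just outside it. The next lemma shows that this is impossible when $w$ is small, because such a change would trap the spheres further out.

\begin{lemma}\label{lem:key}
Let $(u,v)\in\mathcal R$ have $w\le1$ and $\rho(u_0,v)>\rho(u,v)+2$. Then at this point
\begin{equation}\label{key}
(r_e/r)^{3/2}\le\sqrt U\le1+\big(3+\sqrt2K\big)\,w^{1/3}.
\end{equation}
\end{lemma}

{\it Proof.} The first inequality is Lemma~\ref{lem:U}(a). For the second, follow the ingoing cone outwards from the point, shifting $\rho$ so that it starts at zero. Take any $\delta\in(0,1]$ with $\delta^3\ge w(0)$, and suppose $\sqrt{U(0)}>1+\delta$.

Let $[0,\rho_1]$ be the largest interval on which $\sqrt U\ge1+\delta$. On it, $U+\tau-1\ge\frac\delta2(U+\tau)$. With $I(\rho)=\int_0^\rho N\,d\rho$, Eq.~(\ref{w}) is
\[
\big(e^{\rho+I}w\big)'=-e^{\rho+I}(U+\tau-1).
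\]
Since $w(\rho_1)\ge0$, we obtain
\begin{equation}
\int_0^{\rho_1}e^I(U+\tau)\,d\rho\le\frac{2w(0)}{\delta}\le2\delta^2 .
\end{equation}
In particular $\rho_1\le2$. The interval therefore ends before $C_{\rm out}$ is reached, and $\sqrt{U(\rho_1)}=1+\delta$.

Now integrate (\ref{dU}). Using $\sqrt U\le U$ and $\int Ne^{-I}d\rho\le1$, we find
\[
\sqrt{U(0)}-1-\delta\le\int U\,d\rho+K\Big(\int Ne^{-I}d\rho\Big)^{1/2}\Big(\int e^I(U+\tau)\,d\rho\Big)^{1/2}\le2\delta^2+\sqrt2K\delta .
\]
So $\sqrt{U(0)}\le1+(3+\sqrt2K)\delta$ in every case. Choose $\delta=w(0)^{1/3}$, or let $\delta\to0$ if $w(0)=0$. \hfill$\Box$

For $w=0$ the lemma gives the area inequality of Ref.~\cite{AKKarea} in this symmetry class. On $\mathcal H$, Lemma~\ref{lem:H} shows that its hypotheses hold for large $v$, and that
\begin{equation}\label{UH}
\limsup_{v\to\infty}\,(r_e/r)^3\le\limsup_{v\to\infty}U\le1 .
\end{equation}
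This proves part (ii).

Finally, $U\ge y^3/4$ shows that $b=ry$ is bounded above on $\mathcal H$. The affine length $\int\Omega^2dv=\int e^Ldv/(4b)$ of the horizon generators is thus infinite. This completes the proof of part (i).

\subsection{Bound on the final mass}

We now assume the hypothesis of (iii) and compare a late ingoing cone with a stationary black hole. We use convexity of the energy along geodesics of the target, as in Ref.~\cite{SZ}. That idea gives Penrose-type inequalities on maximal slices \cite{KSW,AK}. To obtain the true horizon area in the bound, we will cut or extend the cone so that its length matches that of the stationary solution.

\subsubsection{The reference black hole}

By (ii), $r_f\ge r_e(J_f,q_f)$. Choose $r_*>r_f$, and take the non-extremal solution (\ref{CLP}) with charges $(J_f,q_f)$ and mass $\mu_*=\mu(r_*,J_f,q_f)$. Introduce $s\ge0$ by $x=\mu_*/2+c\cosh s$, and put $Y=\sqrt\Delta=c\sinh s$. The solution defines a curve $X_*(s)=(\rho_*,z_*)$ in $\mathbb R\times\mathbb H^2$, with
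\begin{equation}\label{ref}
\rho_*=\tfrac14\ln P,\qquad b_*=\frac{\sqrt P}{x},\qquad h_*=-\frac{q_f\ell}{x},\qquad w_*=\rho_{*s}^2 .
\end{equation}
Let $U_f$ be the function (\ref{U}) with charges $(J_f,q_f)$, and write $|X_s|^2=\rho_s^2+\|z_s\|^2$. The stationary field equations are
\begin{equation}\label{static}
2\rho_{ss}+|X_s|^2+U_f=1,\qquad \nabla_s(YX_s)=Y\big(\partial_\rho+\tfrac12\,{\rm grad}\,U_f\big).
\end{equation}
They can also be checked directly on (\ref{ref}), using $d/ds=\sqrt\Delta\,d/dx$. The second is the Euler--Lagrange equation of
\begin{equation}
\mathcal E[X]=\int_0^SY\big(|X_s|^2+U_f(X)+2\rho\big)\,ds .
\end{equation}

Let $X$ be any Lipschitz curve on $[0,S]$. Join $X_*(s)$ to $X(s)$ by a geodesic, with initial velocity $\xi(s)$. Along this homotopy $|X_s|^2$ is convex, because the target has non-positive curvature. The term $U_f$ is convex by Lemma~\ref{lem:U}(b), and $\rho$ is affine. So $\mathcal E$ lies above its tangent at $X_*$. Since $Y(0)=0$, the first variation is a boundary term at $S$ alone, and
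\begin{equation}\label{convex}
\mathcal E[X]\ge\mathcal E[X_*]+2Y\langle X_{*s},\xi\rangle\big|_{s=S}.
\end{equation}

\subsubsection{The comparison curve}

Fix a large $\bar r$. In what follows, $o(1)$ refers to $v\to\infty$ at fixed $\bar r$, and $O(\cdot)$ is uniform in $v$ and $\bar r$.

By (\ref{m}), $\int r^2\Pi\,d\rho\le\frac32\bar m$ on the exterior part of each ingoing cone. So for large $v$ the cone contains a sphere, of radius $r_1\in[\bar r,\bar r^2]$, on which $r^2\Pi=O(1/\ln\bar r)$. By (\ref{Pi}), on this sphere
\begin{equation}\label{good}
|y-1|+\frac{|h|}{r_1}=O\Big(\frac{\zeta}{r_1}\Big),\qquad \zeta^2=\frac{1}{\ln\bar r}.
\end{equation}
Define $S$ by $\rho_*(S)=\frac32\ln r_1$. For fixed $\bar r$, it is bounded independently of $v$.

Parametrize the cone by $ds=d\rho/\sqrt w$, with $s=S$ at $r=r_1$. This is possible because $w>0$ for $u<u_H$. Going inwards, there are two cases. If $s$ reaches zero no later than the horizon, we stop there. If the horizon is reached at some $s_H>0$, we extend $X$, $J$ and $q$ as constants to $[0,s_H]$. In both cases we get a Lipschitz curve $X$ on $[0,S]$ with
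\begin{equation}\label{rho0}
\rho(0)\ge\rho(u_H,v)=\tfrac32\ln r_f+o(1).
\end{equation}

On the part coming from the cone, $\rho_s^2=w$, $2\rho_{ss}=w'$ and $\|z_s\|^2\le wN$. So (\ref{w}) gives $2\rho_{ss}+|X_s|^2+U\le1$. On the constant part, the left side equals $U(u_H,v)\le1+o(1)$, by (\ref{UH}). At $s_H$ the function $\rho_s$ jumps by $\sqrt{w(u_H,v)}=o(1)$. Therefore, as measures on $(0,S]$,
\begin{equation}\label{sub}
2\rho_{ss}+|X_s|^2+U\le1+\varpi,
\end{equation}
where $\varpi\ge0$ has total mass $o(1)$.

For large $v$ we have $w\le1$ on $\mathcal H$. This bound persists outwards along the cone, since $w'\le1-w$. Integrating (\ref{sub}) therefore gives $\int_0^S|X_s|^2ds\le S+3$. Together with (\ref{good}), this confines the curve to a compact set independent of $v$. The charges converge uniformly for $r\le\bar r^2$, so $U-U_f=o(1)$ uniformly on the curve. We may thus replace $U$ by $U_f$ in (\ref{sub}).

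\subsubsection{The inequality}

Multiply (\ref{sub}) by $Y$ and integrate by parts, using $Y_{ss}=Y$, $Y(0)=0$ and $Y_s(0)=c$:
\[
\big[2Y\rho_s-2Y_s\rho\big]_{s=S}+2c\rho(0)+\mathcal E[X]-\int_0^SY\,ds\le o(1).
\]
For $X_*$ the left side vanishes, by (\ref{static}). Subtracting, and using (\ref{convex}) and $\rho(S)=\rho_*(S)$, we obtain
\begin{equation}\label{bdry}
2Y\big[\rho_s-\rho_{*s}+\langle z_{*s},\xi\rangle\big]_{s=S}+2c\big[\rho(0)-\rho_*(0)\big]\le o(1).
\end{equation}

It remains to evaluate the first bracket. At large $r$, the reference solution (\ref{ref}) has
\begin{gather*}
Y=r^2+O(1),\qquad y_*=1+O(r^{-4}),\qquad m_*=\mu_*+O(r^{-2}),\\
h_*=O(r^{-2}),\qquad h_{*s}/b_*=O(r^{-3}),\qquad b_{*s}/b_*=\tfrac12+O(r^{-2}).
\end{gather*}
Let $m_1$ be the Hawking mass of the chosen sphere. From $\rho_s=\frac34y^{-1/2}(1-m/r^2)^{1/2}$ and (\ref{good}),
\[
\rho_s-\rho_{*s}=-\tfrac38(y-1)-\frac{3(m_1-\mu_*)}{8r_1^2}+O(\zeta^2r_1^{-2}+r_1^{-3}).
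\]
In the frame $(b\,\partial_h,b\,\partial_b)$, the components of $\xi(S)$ are $(h-h_*)/b_*$ and $\ln(b/b_*)$, up to terms quadratic in the distance between $z$ and $z_*$. Hence
\[
\langle z_{*s},\xi\rangle=\tfrac38(y-1)+O(\zeta^2r_1^{-2}+r_1^{-3}).
\]
The terms linear in $y-1$ cancel, and the first term of (\ref{bdry}) equals $-\frac34(m_1-\mu_*)+O(\zeta^2)$. With (\ref{rho0}) this gives
\begin{equation}
m_1\ge\mu_*+4c\ln\frac{r_f}{r_*}-O\Big(\frac1{\ln\bar r}\Big)-o(1).
\end{equation}

For any fixed $u<u_H$ and large $v$ we have $r(u,v)>\bar r^2$, so $m_1\le m(u,v)$. Thus $\limsup_{v\to\infty}m_1\le m_f$. Letting $v\to\infty$ and then $\bar r\to\infty$, we get
\[
m_f\ge\mu(r_*,J_f,q_f)+4c\ln\frac{r_f}{r_*}.
\]
Finally let $r_*$ decrease to $r_f$. Since $c$ stays bounded, this proves (\ref{main3}), including the case of an extremal limit. The proof of Theorem~\ref{thm} is complete.

\subsection{Relation to second order accretion}

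Let $\alpha_{\pm f}$ and $D_f$ be the quantities (\ref{alpha}) evaluated on $(m_f,J_f,q_f)$. Since $\alpha_\pm$ increase with the mass, (\ref{area}), (\ref{main2}) and (\ref{main3}) give
\begin{equation}
\alpha_{\pm f}\ge r_f^3\mp\frac{D_f}{4r_f^3}\ge0 .
\end{equation}

Suppose that the experiment starts from a black hole (\ref{CLP}) with horizon radius $r_0$ and parameters $\alpha_{\pm0}$, $D_0$. Then $r_f\ge r_0$. The functions $r^3\mp D_f/(4r^3)$ are non-decreasing where $4r^6\ge|D_f|$. So if $4r_0^6\ge|D_f|$, then
\begin{equation}\label{square}
\alpha_{\pm f}^2\ \ge\ \Big(\alpha_{\pm0}\mp\frac{D_f-D_0}{4r_0^3}\Big)^2 .
\end{equation}
With the upper sign, this is an exact counterpart of the perfect square of Refs.~\cite{SW,SDAJ}. It has no remainder, and neither the distance from extremality nor the accreted charges need be small.

If instead $4r_0^6<|D_f|$, the accreted charges are too large for the initial area. In that case (\ref{main2}) forces the horizon to grow at least to the extremal area, and $\alpha_{\pm f}^2\ge0$ still holds.

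\subsection{Accretion of charged scalar fields}\label{sec:scalar}

We now verify (M1)--(M3) for an explicit model, so that for it the only assumption in parts (i) and (ii) is (D). Add to the Einstein--Hilbert term a finite sum of terms $-|\mathcal D\Psi|^2-\nu^2|\Psi|^2$, where $\mathcal D=\nabla-i\mathfrak e\mathbf A$. The charges $\mathfrak e$ are arbitrary, and $\nu>0$ whenever $\mathfrak e\ne0$.

Following Ref.~\cite{DHS}, we take each $\Psi$ to be a multiplet $\Psi=\Phi(u,v)Z_n$. The components of $Z_n$ are $\binom{n}{l}^{1/2}\omega_1^l\omega_2^{n-l}$, $0\le l\le n$, where $(\omega_1,\omega_2)\in S^3\subset\mathbb C^2$. The stress tensor and the current are then $U(2)$ invariant, and
\[
|\mathcal D\Psi|^2=|\mathcal D\Phi|^2+\Big[\frac{2n}{a^2}+\frac{(n-\mathfrak eh)^2}{b^2}\Big]|\Phi|^2 .
\]
Here $\Phi$ couples to $\mathfrak e(\mathbf A-h\eta)+nB$. Fields with different $(\mathfrak e,n)$ supply charge and spin independently, since for either null direction
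\begin{equation}\label{sflux}
\partial q=\pm\tfrac13r^3\sum\mathfrak e\,{\rm Im}(\bar\Phi\mathcal D\Phi),\qquad \partial J=\pm r^3\sum n\,{\rm Im}(\bar\Phi\mathcal D\Phi).
\end{equation}

Condition (M1) is standard. Moreover,
\[
|j_u|\le\tfrac23\sum|\mathfrak e|\,|\Phi|\,|\mathcal D_u\Phi|,\qquad T_{uu}=\sum|\mathcal D_u\Phi|^2,\qquad \frac{4T_{uv}}{\Omega^2}\ge\sum\nu^2|\Phi|^2 .
\]
So (M2) holds with $\gamma=\frac23\max|\mathfrak e|/\nu$, the maximum being over the charged fields.

The remaining field equations have the form
\begin{equation}\label{waves}
\nabla_uz_v+\rho_uz_v+\rho_vz_u=e^Lf_1,\qquad \mathcal D_u\mathcal D_v\Phi+\rho_u\mathcal D_v\Phi+\rho_v\mathcal D_u\Phi=e^Lf_2 ,
\end{equation}
where $f_1,f_2$ are smooth functions of $(\rho,z,\Phi,J,q)$. The system is semilinear in $1+1$ dimensions. It is locally well posed, and a solution continues as long as the fields and their derivatives remain bounded, as in Refs.~\cite{DH,Kommemi}. Consider a rectangle as in (M3). We obtain the bounds in the following order.

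\begin{enumerate}
\item By monotonicity, $r$, $1/r$ and $m$ are bounded. By (\ref{ru}), $-r_u/\Omega^2$ is bounded below by its positive minimum on a compact part of $C_{\rm out}$.

\item Along outgoing rays, (\ref{m}) gives
\[
m_v\ge\tfrac83r^3\,\frac{-r_u}{\Omega^2}\Big[\frac{3y_v^2}{4y^2}+\frac{3h_v^2}{4b^2}+\frac12\sum|\mathcal D_v\Phi|^2\Big].
\]
So $y_v/y$, $h_v/b$ and $\mathcal D_v\Phi$ are uniformly bounded in $L^2(dv)$. Integrating from $C_{\rm in}$ bounds $\ln y$, then $h$ and $\Phi$, and then $q$ and $J$ by (\ref{sflux}). Hence $U,\tau,f_1,f_2$ are bounded.

\item The function $\kappa=2b\,\Omega^2/(-3r^2r_u)$ is bounded above. The equation $\partial_v\ln(-RR_u)=\kappa(1-U-\tau)$ then bounds $R_u$, and so $e^L=-4\kappa RR_u$ is bounded above. Integrating (\ref{Ruv}) in $u$ bounds $R_v$.

\item Equations (\ref{waves}) are linear ordinary differential equations in $v$ for $z_u$ and $\mathcal D_u\Phi$. Their coefficients and sources are bounded in $L^1(dv)$, and the commutator $[\mathcal D_u,\mathcal D_v]$ is bounded. Gronwall's inequality bounds $z_u$ and $\mathcal D_u\Phi$. Read as equations in $u$, they then bound $z_v$ and $\mathcal D_v\Phi$.

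\item Equation (\ref{Luv}) now bounds $L$, $L_u$ and $L_v$. The gauge potentials are bounded in the gauge where their $v$ components vanish, since their curvatures are bounded. At each higher order, the derivatives obey linear transport equations whose coefficients are already bounded.
\end{enumerate}

The solution therefore extends smoothly to the closed rectangle, which proves (M3).

\section{Conclusions}\label{sec:con}

We have shown that the charged rotating black hole of minimal supergravity with equal spins cannot be destroyed by $U(2)$ symmetric accretion, however large. The exterior remains regular, the event horizon is complete, and at late times its area is at least the extremal area for its own spin and charge. None of this assumes a stationary end state. That matters, because stationary black holes with scalar hair exist within the same symmetry class \cite{BHR}, so an end state of the form (\ref{CLP}) cannot be taken for granted.

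When the accretion of charge and spin ends, the final mass obeys the sharp bound (\ref{main3}). For equal spins, this turns the second order conclusion of Ref.~\cite{SDAJ} into the exact statement (\ref{square}). The area law, which is an input in Refs.~\cite{WKL,LWL}, is here a consequence of the field equations. Our bounds allow an extremal end state. This is consistent with the finite-time formation of extremal black holes, proved in four dimensions \cite{KU} and found numerically in five \cite{CGRS}.

The theorem does not cover unequal spins, perturbations that break the symmetry, a negative cosmological constant, or massless charged scalar fields. It also does not assert that the exterior converges to a stationary solution. For unequal spins, the gedanken experiment is still understood only perturbatively.

\end{document}
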